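\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, natbib}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\title{Strategy-Proof Improvements in Multi-Unit Assignment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random Serial Dictatorship (RSD) leaves gains from trade unrealized, and a long-standing question asks whether a strategy-proof mechanism can capture any of them when supply equals demand. We study this question for $n$ agents who each receive at least $q$ objects and have no outside options. We prove that no strategy-proof mechanism stochastically dominates RSD if $q\geq \min\{n,\frac32(\log_2 n+3)^2\}$. No fairness, non-bossiness, or invariance axiom is imposed. Thus, polylogarithmic quotas suffice to place RSD on the efficiency frontier of strategy-proof mechanisms. The case of unit demand remains open.
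\end{abstract}

\section{Introduction}

Lotteries are the usual way to assign indivisible objects without money, and their design has been studied intensively since \citet{AS1998} and \citet{BM2001}. In the standard model, agents report rankings of the objects, a mechanism returns assignment probabilities, and agents compare outcomes by stochastic dominance.

The leading mechanism is Random Serial Dictatorship (RSD). It orders the agents at random and lets each in turn fill her quota with her favorite remaining objects. RSD is strategy-proof, but it is inefficient ex ante. Suppose that two agents take two objects each and report the rankings $abcd$ and $badc$. RSD gives each agent each object with probability $1/2$. Both are better off if the first receives $\{a,c\}$ and the second receives $\{b,d\}$.

Can a strategy-proof mechanism realize some such gains without ever making anyone worse off? The question goes back to \citet{Zhou1990}. Under unit demand, improvements are known when agents have outside options, when objects outnumber agents, and when agents outnumber objects. The difficult case is the \emph{balanced} market, in which every object is acceptable and supply equals demand. There, RSD is known to be undominated only for at most five agents, or among mechanisms that satisfy an additional invariance axiom.

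We investigate balanced markets with multi-unit demand. Let $n$ be the number of agents and $q$ the smallest quota. We show that no strategy-proof mechanism dominates RSD whenever
\begin{equation}\label{eq:quota}
q\;\geq\;\min\Big\{\,n,\ \tfrac32(\log_2 n+3)^2\Big\}
\end{equation}
(Theorem~\ref{thm:main}). The same holds for every strategy-proof mechanism that randomizes over serial dictatorship outcomes. To our knowledge, this is the first result showing that RSD is undominated in arbitrarily large markets where it is inefficient, with no restriction on the competing mechanism other than strategy-proofness.

The difficulty is that a competing mechanism may be bossy. A report that does not matter for an agent's own assignment may switch other agents' trades on or off. We therefore do not follow any particular trade. Instead, we gradually restrict the reports that agents may submit, making sure that \emph{some} trade survives. We stop when all remaining trades move probability in one direction, which is infeasible.

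First, we analyze the benchmark case $q\geq n$. We push the agents toward a common ranking, one object at a time. An agent who cannot be pushed must have certain objects in every set on which she gains. We neutralize her by having another agent rank one of those objects near the top, so that no one else can be made to give it up. Each use of this device occupies one of the helping agent's top $q$ positions, and fewer than $n$ uses are needed (Proposition~\ref{prop:large}).

Next, we reduce the number of uses to $O(\log^2 n)$. The agents who cannot be pushed are left waiting, and new arrivals neutralize earlier ones when they can. Those who remain fall into $O(\log n)$ classes, and one use of the device removes an entire class (Proposition~\ref{prop:polylog}).

Finally, we note the limits of the result. It does not settle the original unit-demand question, and it does not cover quotas below the bound \eqref{eq:quota}. It concerns ordinal mechanisms, which do not elicit preference intensities.

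\subsection{Related Literature}

\citet{Erdil2014} studies unit demand with outside options. He shows that a strategy-proof improvement must assign more objects, and that RSD admits such an improvement. His argument uses truncated preference lists, which are unavailable here. Without outside options, \citet{BE2025} prove that RSD is not dominated by any strategy-proof mechanism that is \emph{boundedly invariant}. This axiom limits how one agent's report can affect the others' assignments, and we do not assume it.

\citet{BZH2026} and \citet{CP2026} construct strategy-proof improvements in unbalanced unit-demand markets. The latter paper also gives a computer-assisted proof that RSD is undominated with five agents and five objects, and rules out improvements confined to a fixed pair of agents in any balanced market. It leaves open the balanced markets with six or more agents.

For multi-unit demand, \citet{Papai2001}, \citet{EK2003}, and \citet{Hatfield2009} show that strategy-proofness and efficiency, together with non-bossiness or related conditions, force deterministic mechanisms to be dictatorial. \citet{Kojima2009} extends ordinal efficiency to this setting, and \citet{BC2012} document the poor ex-ante performance of RSD in course allocation. These results do not exclude a random strategy-proof mechanism that improves on RSD.

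We use three familiar ideas. The link between stochastic dominance and trading cycles is due to \citet{BM2001}. The invariance of upper-set probabilities under strategy-proofness goes back to \citet{Gibbard1977}; see also Lemma~2 of \citet{CP2026}. Our logarithmic bounds use the doubling argument known from the analysis of disjoint-set data structures.

\section{Model}

There is a set $N$ of $n\geq2$ agents and a finite set $O$ of objects, each available in one copy. Agent $i$ has an integer quota $q_i\geq1$, and $q\equiv\min_i q_i$. We assume $|O|\geq\sum_i q_i$. The market is \emph{balanced} if equality holds.

Each agent reports a strict ranking $P_i$ of $O$, and every ranking is admissible. An \emph{upper set} of $P_i$ consists of its $r$ best objects, for some $1\leq r<|O|$.

\subsection{Assignment mechanisms}

A \emph{mechanism} $\varphi$ maps each profile $P$ to a nonnegative matrix $(\varphi_{io}(P))$ whose row $i$ sums to $q_i$ and whose columns sum to at most one. We write $\varphi_i(P)(S)=\sum_{o\in S}\varphi_{io}(P)$. The mechanism is \emph{strategy-proof} if
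\[
\varphi_i(P)(S)\geq\varphi_i(P_i',P_{-i})(S)
\]
for all $i$, $P$, $P_i'$, and all upper sets $S$ of $P_i$. A mechanism $\psi$ \emph{weakly dominates} $\varphi$ if $\psi_i(P)(S)\geq\varphi_i(P)(S)$ for all $i$, $P$, and upper sets $S$ of $P_i$. It \emph{dominates} $\varphi$ if also $\psi\neq\varphi$.

In a serial dictatorship, the agents move in a given order, and agent $i$ takes her $q_i$ best remaining objects. A \emph{priority mechanism} selects, at each profile, a lottery over serial dictatorship outcomes. The lottery may depend on the profile. RSD is the strategy-proof priority mechanism that draws the order uniformly.

\subsection{Gains from trade}

Consider nonnegative numbers $G_i(S,P_{-i})$, one for each agent $i$, nonempty $S\subsetneq O$, and profile of the other agents. At a profile $P$, agent $i$ has an \emph{arc} $b\to a$ if she ranks $a$ immediately above $b$ and $G_i(S,P_{-i})>0$ for the upper set $S$ that ends with $a$. The arc represents a shift of probability from $b$ to $a$. We call $G$ a \emph{trade} if it has two properties.
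\begin{itemize}
\item[(C)] At every profile, every arc lies on a directed cycle of arcs.
\item[(U)] If $G_i(S,P_{-i})>0$, then some object outside $S$ is not among the top $q$ objects of any agent $j\neq i$.
\end{itemize}

\begin{lemma}\label{lem:trade}
Let $\varphi$ be a strategy-proof priority mechanism. Let $\psi$ be strategy-proof, weakly dominate $\varphi$, and have the same column sums at every profile. Then
\[
G_i(S,P_{-i})\equiv\psi_i(P)(S)-\varphi_i(P)(S),
\]
where $P_i$ is any ranking with upper set $S$, is well defined and is a trade.
\end{lemma}

\begin{proof}
If two rankings share the upper set $S$, strategy-proofness in both directions shows that they give $S$ the same total probability. So $G$ is well defined, and it is nonnegative by dominance.

Give each arc at $P$ its value of $G$ as a weight. The net inflow into an object $o$ along the arcs of $i$ is $\psi_{io}(P)-\varphi_{io}(P)$. These inflows sum to zero over agents. The weights therefore form a circulation, which gives (C).

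For (U), suppose that every object outside $S$ is in the top $q$ of some $j\neq i$. Fix an order, and let $Q$ be the total quota of the agents who follow $i$. At $i$'s turn, at least $q_i+Q$ objects remain. The top $q$ objects of every earlier agent are gone, so at most $Q$ remaining objects lie outside $S$. Hence $i$ fills her quota from $S$. Thus $\varphi_i(P)(S)=q_i$ and $G_i(S,P_{-i})=0$.
\end{proof}

\section{Dominance Analysis}

We show that every trade is zero under \eqref{eq:quota}. Suppose, toward a contradiction, that $G$ is a nonzero trade.

A \emph{domain} is a product $D=\prod_i D_i$ of nonempty sets of rankings. A set $S$ is a \emph{gain set} of $i$ if it is an upper set of some ranking in $D_i$ and $G_i(S,P_{-i})>0$ for some $P_{-i}\in D_{-i}$. An agent is \emph{idle} if she has no gain set. The domain is \emph{active} if some agent is not idle, that is, if some profile in it has an arc. An object is \emph{forced} for $i$ if it belongs to all her gain sets, and \emph{barred} for $i$ if it belongs to none.

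Two observations will be used throughout. First, shrinking the domain creates no new gain sets, so being idle, forced, or barred is permanent. Second, we may replace $D_i$ by any subset that contains a ranking having a gain set of $i$ as an upper set, and the domain stays active.

\subsection{Restricting reports}

We maintain a partition of $O$ into \emph{ordered} objects $X$, \emph{free} objects $V$, and \emph{pledged} objects $Z$. Initially, $X$ contains one arbitrary object and $Z$ is empty. Objects move one at a time from $V$ to $X$ or $Z$ and then stay there. The words ``earlier'' and ``later'' refer to the times of these moves. Each object in $Z$ is pledged by exactly one agent, and $A_i$ denotes the set of $i$'s pledges.

Each agent also has sets $X_i\subseteq X$, $Z_i\subseteq Z$, and $Y_i\subseteq O$. Her \emph{frame} is the list consisting of $A_i$, latest first, followed by $X_i$, earliest first. Let $x_i$ be its last entry. Her \emph{floor} is $Z_i\setminus A_i$. The set $D_i$ consists of all rankings that satisfy the following conditions.
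\begin{itemize}
\item[(D1)] The frame is ranked in its listed order, and $A_i$ lies within the top $q$ positions.
\item[(D2)] The floor occupies the last positions, with earlier objects lower.
\item[(D3)] Every object in $Y_i$ is ranked below $x_i$.
\end{itemize}
At first every agent is \emph{conforming}: between operations, $X_i=X$, $Z_i=Z$, and $Y_i=\emptyset$. The initial domain contains all profiles and is active. An agent may \emph{drop out}, after which $X_i$ and $Z_i$ never change. There are two operations.

\medskip\noindent\textbf{Pledging.} Agent $i$ may pledge $b\in V\setminus Y_i$ if $b$ is not barred for her and $|A_i|<q$. We add $b$ to $A_i$ and move it to $Z$. We then take the other conforming agents $j$ one at a time. We add $b$ to the floor of $j$ if the domain remains active. Otherwise $j$ drops out, with $D_j$ unchanged.

\medskip\noindent\textbf{Lowering.} To lower $y\in V$, take the conforming agents $j$ one at a time. We add $y$ to $Y_j$ if the domain remains active. Otherwise $j$ drops out, with $D_j$ unchanged. If all these dropouts are idle at the end, we move $y$ to $X$. If not, one of them who is not idle pledges $y$, and we call her the \emph{holdout}. In either case, (D1) or (D2) now implies (D3) for the agents who still conform, and we reset their sets $Y_j$ to be empty.

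\medskip
An agent who has dropped out can be declared \emph{settled} if one of the following holds.
\begin{itemize}
\item[(S1)] Some $z\in Z\setminus(Z_i\cup A_i)$ is forced for her, as is every pledge of hers later than $z$.
\item[(S2)] Every gain set of hers is a proper initial segment of her frame.
\item[(S3)] Her pledges are forced, and there are $e,c\in X\setminus X_i$ such that $e$ is earlier than $c$, $e$ is forced, $c$ is barred, and $c\notin Y_i$.
\end{itemize}
Idle agents satisfy (S2). Settled agents make no further pledges, so these conditions persist.

\begin{lemma}\label{lem:operations}
Both operations shrink the domain and keep it active, provided that a holdout has fewer than $q$ pledges when she drops out. Every dropout other than the holdout can be declared settled. If $k$ is the holdout, then $x_k$ is barred for her.
\end{lemma}

A holdout $k$ may instead become \emph{pending}. This means that $x_k$ is barred, her pledges are forced, and she has been given a set $T_k$ of forced objects. We call the members of $T_k$ that are still free her \emph{targets}. As soon as another agent pledges one of her targets, she satisfies (S1) and is declared settled.

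\begin{lemma}\label{lem:holdout}
Let $k$ be a holdout who has pledged every object that has left $V$ since she dropped out. Keeping the domain active, we can either settle her, possibly after further pledges by her, or make her pending with more than $q-|A_k|$ targets. In the second case, no object that was barred for her at the start of this step belongs to $Y_k$.
\end{lemma}

The next lemma describes the situations that we try to reach.

\begin{lemma}\label{lem:end}
Suppose that the domain is active, every dropout is settled or pending, and one target has been chosen for each pending agent. Then none of the following can hold:
\begin{enumerate}
\item $V$ is empty;
\item no agent is conforming;
\item some free object that was not chosen is barred for every conforming agent.
\end{enumerate}
\end{lemma}

The intuition is as follows. Place the pledged objects above the free objects, and the free objects above the ordered ones. Each dropout has a report under which all her arcs point upward. In the three cases listed, the conforming agents have such reports too. Upward arcs cannot form a cycle, contrary to (C).

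\subsection{A benchmark case of large quotas}

When quotas are large, each pending agent can be dealt with immediately.

\begin{proposition}\label{prop:large}
If $q\geq n$, then every trade is zero.
\end{proposition}

\begin{proof}
Lower the free objects one at a time, and apply Lemma~\ref{lem:holdout} to each holdout $k$. If she becomes pending and one of her targets is not barred for some conforming agent, let that agent pledge it. This settles $k$.

A conforming agent makes at most one pledge per holdout, so she never has more than $n-1<q$ pledges. All the operations are therefore allowed. If $V$ is exhausted, case~1 of Lemma~\ref{lem:end} holds.

Otherwise, we reach a single pending agent $k$ whose targets are barred for all conforming agents. If no agent conforms, case~2 holds. If some agent conforms, there were at most $n-2$ holdouts before $k$. Then $|A_k|\leq n-1$, so $k$ has at least two targets. Choosing one of them, we obtain case~3. Each possibility contradicts Lemma~\ref{lem:end}.
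\end{proof}

\subsection{Polylogarithmic quotas}

The benchmark argument may place all the pledges on one conforming agent. To economize on them, we allow many agents to be pending at once.

\begin{proposition}\label{prop:polylog}
If $q\geq\frac32(\log_2 n+3)^2$, then every trade is zero.
\end{proposition}

The proof compares each new holdout with the pending agents. If a target of a pending agent is not barred for the holdout, the holdout can pledge it and settle that agent. If it is barred, it may later settle the holdout through (S3). We let each holdout settle two pending agents when she can. A doubling argument then divides the pending agents into at most $\log_2 n+1$ classes, within which older members' targets are barred for younger members. Moving one target of the oldest member to $X$ settles the rest of her class. Only she needs a pledge from a conforming agent, and a potential function shows that this happens $O(\log^2 n)$ times.

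\subsection{The constrained efficiency of RSD}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:quota} holds, and let $\varphi$ be RSD or any other strategy-proof priority mechanism.
\begin{enumerate}
\item In a balanced market, no strategy-proof mechanism dominates $\varphi$.
\item If $|O|>\sum_i q_i$, any strategy-proof mechanism that dominates $\varphi$ must, at some profile, change the total probability with which some object is assigned.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ be strategy-proof, weakly dominate $\varphi$, and have the same column sums. In a balanced market the last condition is automatic, because every column sums to one. The trade in Lemma~\ref{lem:trade} is zero by Propositions~\ref{prop:large} and~\ref{prop:polylog}. An agent's assignment is determined by her quota and the probabilities of her upper sets. Hence $\psi=\varphi$.
\end{proof}

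\section{Conclusion}

We study whether the ex-ante inefficiency of RSD can be reduced without giving up strategy-proofness. In balanced markets whose quotas satisfy \eqref{eq:quota}, every strategy-proof mechanism that differs from RSD lowers some agent's probability of some upper set at some profile. An improvement for everyone therefore requires weaker incentives, a restricted preference domain, or richer reports. Our argument uses several top positions in each ranking, and the case of small quotas, including unit demand, remains open.

\appendix
\section{Appendix}

We begin with the only consequence of (U) that we need.

\begin{claim}\label{claim:exit}
If $S$ is a gain set of $i$, then some object outside $S$ does not belong to $Z\setminus A_i$. In particular, $S$ is disjoint from her floor.
\end{claim}

\begin{proof}
By (D1), every object in $Z\setminus A_i$ is in another agent's top $q$ throughout the domain. The first statement follows from (U). If $S$ met the floor, (D2) would place all of $O\setminus S$ in the floor, which is contained in $Z\setminus A_i$.
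\end{proof}

Below, when we modify a ranking by moving some objects, all other objects keep their relative order.

\subsection{Proof of Lemma~\ref{lem:operations}}

Both operations only add conditions, so they shrink the domain.

Suppose that $i$ pledges $b$. Take a gain set $S\ni b$ and a ranking in $D_i$ with upper set $S$. If $A_i\subseteq S$, move $b$ to the top and place $A_i$ immediately after it, in frame order. This is allowed because $|A_i|<q$. If some pledge lies outside $S$, then $|S|<q$ by (D1), and we simply move $b$ to the top. In both cases we permute only $S$, and the new ranking satisfies the conditions with $b$ added to $A_i$. Thus the domain stays active. Every other restriction in either operation is imposed only if it preserves activity.

Suppose that $j$ drops out while $b$ is pledged. If a gain set of $j$ omitted $b$, we could move $b$ down to just above her floor and keep that gain set as an upper set. The restriction would then have preserved activity. So $b$ is forced for $j$. All her pledges are earlier than $b$, and she satisfies (S1).

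Suppose that $j$ drops out when we try to add $y$ to $Y_j$, and let $S$ be a gain set of hers. If $y\notin S$, we could move $y$ to just above her floor. If $y,x_j\in S$, we could move $y$ to the end of $S$. Either move keeps $S$ as an upper set, puts $y$ below $x_j$, and preserves (D1) and (D2). Since the restriction failed, neither case occurs. Hence $y$ is forced and $x_j$ is barred.

If $y$ moves to $X$, all these dropouts are idle. Otherwise the holdout pledges $y$, and the others satisfy (S1) with $z=y$. \qed

\subsection{Proof of Lemma~\ref{lem:holdout}}

If $k$ is idle, she is settled. Otherwise, choose a gain set $S$ for which $S\cap V$ is minimal under inclusion, and put $T_k=S\cap V$. Let $Y_k$ consist of the objects in $V\setminus S$ that are not barred for her. Moving these objects to just above her floor keeps $S$ as an upper set, so the domain stays active.

Since $x_k$ is barred, (D3) now bars every object in $Y_k$. The free objects in any remaining gain set therefore lie in $T_k$. By minimality, they are exactly $T_k$. Thus $T_k$ is forced and $V\setminus T_k$ is barred.

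Suppose that $|A_k|+|T_k|\leq q$. Let $k$ pledge the objects of $T_k$ one at a time, stopping if she becomes idle. If she does not become idle, every object is now in her frame, in her floor, or barred for her. Her gain sets are then initial segments of her frame that omit $x_k$. In either case she satisfies (S2).

Suppose instead that $|A_k|+|T_k|>q$. If a gain set omitted a pledge, a ranking with that upper set would place all of $A_k\cup T_k$ in the top $q$, which is impossible. So her pledges are forced, and she is pending with the required number of targets. \qed

\subsection{Proof of Lemma~\ref{lem:end}}

Suppose that one of the three cases holds.

\medskip\noindent(\underline{Part 1}) As long as some conforming agent has a gain set that omits one of her pledges and contains a free object, let her pledge that object. This is allowed, since some ranking of hers has this object and all her pledges in the top $q$.

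New dropouts are settled, as is any pending agent whose target is pledged. In case~3, the barred object stays free. The hypotheses therefore continue to hold. When the process stops, any gain set of a conforming agent that omits one of her pledges is a proper initial segment of her frame.

\medskip\noindent(\underline{Part 2}) Define a strict partial order on $O$ by placing $Z$ above $V$ and $X$, and $V$ above $X$. Within $Z$, later objects are higher. Within $X$, earlier objects are higher. An arc $b\to a$ \emph{ascends} if $a$ is higher than $b$.

Take the dropouts one at a time. An idle agent has no arcs and needs no attention. We restrict each other dropout $i$ to a single ranking that has a gain set as an upper set, so the domain stays active.

\emph{Agents satisfying (S1).} Take an inclusion-maximal gain set $S$ and a ranking in $D_i$ with upper set $S$. Move $z$ to the end of $S$. Let $t$ be the best object outside $S$ that is not in $Z\setminus A_i$, which exists by Claim~\ref{claim:exit}. Move $t$ to the position just after $S$. The object $z$ is in neither the frame nor the floor, and neither is any object that $t$ passes. The new ranking is therefore in $D_i$.

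Smaller upper sets omit the forced object $z$, and larger ones are not gain sets by maximality. So her only possible arc is $t\to z$. It ascends, because $t$ is ordered, free, or a pledge earlier than $z$.

\emph{Agents satisfying (S2).} Put the whole frame at the top. Her arcs then join consecutive objects of the frame, so they ascend.

\emph{Agents satisfying (S3).} Take any gain set $S$. Move $e$ to the end of $S$ and $c$ to the position just after it. No pledge moves down, and $c\notin Y_i$, so the ranking is in $D_i$. Since $e$ is forced and $c$ is barred, her only possible arc is $c\to e$, which ascends.

\emph{Pending agents.} Take a maximal gain set $S$, and move the chosen target to its end. Move the best object of $X_i\setminus S$ to the position just after $S$. Such an object exists because $x_i$ is barred, and the ranking is in $D_i$ because $A_i\subseteq S$. Her only possible arc goes from $X$ to the chosen target, so it ascends.

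Now every arc of a dropout ascends, and any such arc that ends in $V$ ends at a chosen target.

\medskip\noindent(\underline{Part 3}) We show that every conforming agent $j$ has the property in (S2). In case~1, this follows from Claim~\ref{claim:exit}. In case~2, there is nothing to prove.

In case~3, let $b$ be the free object that is barred and not chosen. By Part~1, it suffices to show that no gain set $S$ of $j$ contains all of $A_j$. If one did, she could rank $b$ just after $S$ while staying in $D_j$. Some profile in the domain would then have an arc leaving $b$. By (C), it would also have an arc entering $b$. That arc cannot belong to a conforming agent, because $b$ is barred. It cannot belong to a dropout, because $b$ was not chosen. This is a contradiction.

Finally, restrict the conforming agents one at a time as in the case (S2) above. The domain remains active, so some profile in it has an arc. All arcs at that profile ascend, contrary to (C). \qed

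\subsection{Proof of Proposition~\ref{prop:polylog}}

Let
\[
K=\lfloor\log_2 n\rfloor+1,\qquad L=K+2,\qquad F=\lfloor 1+1.4K(K+1)\rfloor .
\]
The hypothesis gives $q\geq\frac32(K+2)^2$, and hence
\begin{equation}\label{eq:budget}
q\geq F+3K+5 .
\end{equation}

\subsubsection{The procedure}

Whenever a lowering produces a holdout $k$, we \emph{admit} her in three steps. Each pending agent has a nonnegative integer \emph{depth}, fixed at her admission.
\begin{enumerate}
\item Do the following twice. If some pending agent has a target that is not barred for $k$, select such an agent of greatest depth, and let $k$ pledge such a target. This settles the selected agent.
\item If all targets of all pending agents are now barred for $k$, give her depth $0$. Otherwise, give her depth $d+1$, where $d$ is the greatest depth of a pending agent with a target not barred for $k$. Apply Lemma~\ref{lem:holdout}.
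\item While two pending agents share a target, select the one who has made fewer pledges in this step, counting all admissions so far and breaking ties arbitrarily. If she is idle, declare her settled. Otherwise let her pledge the shared target, which settles the other agent.
\end{enumerate}
Between admissions, the pending agents have disjoint sets of targets.

While $V\neq\emptyset$, we perform one of the following rounds.
\begin{itemize}
\item[(a)] If some free object is not a target of any pending agent who has at most $L$ targets, lower it. Admit the holdout if there is one.
\item[(b)] Otherwise, choose a depth shared by the largest number of pending agents. Let $h$ be the first admitted among them, and lower one of her targets, $c$. If there is a holdout, her pledge of $c$ settles $h$, and we admit her. If $c$ moves to $X$, call the round a \emph{clearing}.
\end{itemize}
In a clearing, we declare settled all other pending agents of the same depth as $h$. If some target of $h$ is not barred for some conforming agent, that agent pledges it and settles $h$. Otherwise the procedure stops.

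Every round removes an object from $V$, so the procedure is finite. We must verify that its pledges are allowed and that the agents declared settled in a clearing satisfy (S3).

\subsubsection{Bounds on the procedure}

\begin{claim}\label{claim:doubling}
Every pending agent has depth at most $K-1$ and makes at most $K-1$ pledges in Step~3.
\end{claim}

\begin{proof}
Consider the sum of $2^{\text{depth}}$ over pending agents. A newcomer of depth $0$ adds one. If a newcomer has depth $d+1$, a pending agent of depth $d$ was eligible in both selections of Step~1. The newcomer has therefore settled two agents of depth at least $d$, and the sum does not increase. The sum is thus at most $n<2^K$.

Next consider the sum of $2^{s_i}$ over pending agents, where $s_i$ counts the pledges of $i$ in Step~3. A newcomer adds one. A pledge in Step~3 replaces two terms $2^s$ and $2^{s'}$, with $s\leq s'$, by $2^{s+1}$, and may remove other terms. This sum is also at most $n$.
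\end{proof}

\begin{claim}\label{claim:targets}
Suppose that at most $F$ clearings have been completed. Then all pledges so far, and any pledge in the next round, are allowed. At the start of that round, every pending agent has at least three targets. If the round is of type (b), every pending agent $k$ has at most $L$ targets, and $|T_k\cap X|\geq L$.
\end{claim}

\begin{proof}
Conforming agents pledge only in clearings, so each has at most $F$ pledges. A holdout has at most $F+3$ after Step~1. Claim~\ref{claim:doubling} bounds her further pledges in Step~3 by $K-1$. By \eqref{eq:budget}, all these pledges are allowed. Those made within Lemma~\ref{lem:holdout} are allowed by its proof.

A pending agent $k$ starts with
\[
|T_k|\geq q+1-(F+3)\geq 3K+3=2L+(K-1)
\]
targets. While she remains pending, she loses a target in a round of type (a) by its move to $X$ only if she has more than $L$. She loses at most $K-1$ through her own pledges. If she loses one in any other way, she is settled or the procedure stops. She therefore has at least $L-(K-1)=3$ targets at the start of a round.

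In a round of type (b), disjointness implies that every pending agent has at most $L$ targets. Any object of $T_k$ in $Z$ was pledged by $k$ herself, since otherwise she would be settled. Hence $|T_k\cap X|\geq |T_k|-L-(K-1)\geq L$.
\end{proof}

Under the hypothesis of Claim~\ref{claim:targets}, the declarations in the next clearing are justified. Let $j\neq h$ be pending with the same depth as $h$. She was admitted while $h$ was pending. By the definition of depth, every target of $h$, including $c$, was barred for $j$ at her Step~2. Thus $c\notin Y_j$ by Lemma~\ref{lem:holdout}. By Claim~\ref{claim:targets}, some $e\in T_j$ moved to $X$ before $c$. Both objects were free when $j$ dropped out, and $e$ is forced. So $j$ satisfies (S3).

\begin{claim}\label{claim:clearings}
There are at most $F$ clearings.
\end{claim}

\begin{proof}
Suppose that there are $F+1$. Claim~\ref{claim:targets} applies at the start of each of them. At such a time, let $p$ be the number of pending agents, and define
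\[
\Phi=|V|+Lp .
\]
Every free object is a target, so $|V|\leq Lp$ and $L<\Phi\leq 2Lp\leq 2Ln$.

Compare two consecutive clearings. The first settles at least $p/K$ pending agents, by Claim~\ref{claim:doubling}. Suppose that $r$ agents who are pending at the second were admitted in between. By Claim~\ref{claim:targets}, at least $L$ targets of each have moved to $X$ in between. These objects are distinct, because targets are disjoint whenever an object is lowered. Thus $|V|$ falls by at least $Lr$, which offsets the addition of these agents to $Lp$. The value of $\Phi$ at the second clearing is therefore at most
\[
\Phi-\frac{Lp}{K}\leq\Big(1-\frac1{2K}\Big)\Phi .
\]
Applying this $F$ times gives $L<2Ln\,e^{-F/(2K)}$. Since $n<2^K$,
\[
F<2K\ln(2n)<2K(K+1)\ln 2<1.4K(K+1),
\]
which contradicts the definition of $F$.
\end{proof}

\subsubsection{Completing the proof}

By Claims~\ref{claim:targets} and~\ref{claim:clearings}, the procedure is well defined. It keeps the domain active, and at its end every dropout is settled or pending.

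If it ends with $V=\emptyset$, no agent is pending, since a pending agent would have at least three targets. Case~1 of Lemma~\ref{lem:end} then holds.

Otherwise it stops in a clearing. Agent $h$ still has at least two targets, and both are barred for every conforming agent. Choose one of them for $h$, and choose any target for each other pending agent. By disjointness, the second target of $h$ is not chosen, so case~3 holds.

Both outcomes contradict Lemma~\ref{lem:end}. Hence $G=0$. \qed

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AS1998}
Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998): ``Random Serial Dictatorship and the Core from Random Endowments in House Allocation Problems,'' \emph{Econometrica}, 66, 689--701.

\bibitem[Basteck and Ehlers(2025)]{BE2025}
Basteck, C. and L. Ehlers (2025): ``On (Constrained) Efficiency of Strategy-Proof Random Assignment,'' \emph{Econometrica}, 93.

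\bibitem[Ben Zaquen and Holzman(2026)]{BZH2026}
Ben Zaquen, M. and R. Holzman (2026): ``The Domain of RSD Characterization by Efficiency, Symmetry, and Strategy-Proofness,'' arXiv:2602.01224.

\bibitem[Bogomolnaia and Moulin(2001)]{BM2001}
Bogomolnaia, A. and H. Moulin (2001): ``A New Solution to the Random Assignment Problem,'' \emph{Journal of Economic Theory}, 100, 295--328.

\bibitem[Budish and Cantillon(2012)]{BC2012}
Budish, E. and E. Cantillon (2012): ``The Multi-unit Assignment Problem: Theory and Evidence from Course Allocation at Harvard,'' \emph{American Economic Review}, 102, 2237--2271.

\bibitem[Cs\'aji and Pej\'o(2026)]{CP2026}
Cs\'aji, G. and B. Pej\'o (2026): ``Improving Random Serial Dictatorship through Correlated Lotteries,'' arXiv:2612.20677.

\bibitem[Ehlers and Klaus(2003)]{EK2003}
Ehlers, L. and B. Klaus (2003): ``Coalitional Strategy-Proof and Resource-Monotonic Solutions for Multiple Assignment Problems,'' \emph{Social Choice and Welfare}, 21, 265--280.

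\bibitem[Erdil(2014)]{Erdil2014}
Erdil, A. (2014): ``Strategy-Proof Stochastic Assignment,'' \emph{Journal of Economic Theory}, 151, 146--162.

\bibitem[Gibbard(1977)]{Gibbard1977}
Gibbard, A. (1977): ``Manipulation of Schemes That Mix Voting with Chance,'' \emph{Econometrica}, 45, 665--681.

\bibitem[Hatfield(2009)]{Hatfield2009}
Hatfield, J. W. (2009): ``Strategy-Proof, Efficient, and Nonbossy Quota Allocations,'' \emph{Social Choice and Welfare}, 33, 505--515.

\bibitem[Kojima(2009)]{Kojima2009}
Kojima, F. (2009): ``Random Assignment of Multiple Indivisible Objects,'' \emph{Mathematical Social Sciences}, 57, 134--142.

\bibitem[P\'apai(2001)]{Papai2001}
P\'apai, S. (2001): ``Strategyproof and Nonbossy Multiple Assignments,'' \emph{Journal of Public Economic Theory}, 3, 257--271.

\bibitem[Zhou(1990)]{Zhou1990}
Zhou, L. (1990): ``On a Conjecture by Gale about One-Sided Matching Problems,'' \emph{Journal of Economic Theory}, 52, 123--135.

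\end{thebibliography}
\end{document}
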